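\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\LL}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\T}{\mathcal T}

\title{Pion scattering lengths on a heavy target:\\
leading chiral logarithms to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weinberg's formula gives the pion scattering lengths of any target at leading
order in the pion mass. For the nucleon and for heavy mesons, the published
corrections stop at one loop. I determine leading chiral logarithms beyond this
order, for arbitrary target spin and isospin. For a static target, those of the
isoscalar scattering length are summed to all loop orders by a closed formula in
the pion mass and its quark mass derivative, which is explicit through six
loops. Those of the isovector scattering length are shown to be the same for all
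spinless targets, again to all orders, and their two-loop coefficient is
computed for every target.
\end{abstract}

\section{Why go beyond one loop?}

Consider a pion at rest that scatters off a hadron of mass $m_t$, spin $J$ and
isospin $T_t$. The scattering lengths for total isospin $T$ can be written as
\begin{equation}
a_T=a^+-a^-\,[\,T(T+1)-T_t(T_t+1)-2\,]+a_T^{(2)}~,\qquad
\T^\pm\equiv4\pi\Big(1+\frac{M_\pi}{m_t}\Big)a^\pm~.
\end{equation}
Here $a^+$ is the average with weights $2T+1$, and the isotensor remainder
$a_T^{(2)}$ exists only for $T_t\ge1$. Current algebra gives
$\T^-=M_\pi/(2F_\pi^2)$ and $\T^+=a_T^{(2)}=0$, whatever the target
\cite{Weinberg}.

The review \cite{Meissner} follows the corrections to this result through a
series of processes. In chiral perturbation theory (CHPT) they are known at one
loop for the nucleon \cite{BKM,Fettes}, the kaon \cite{Roessl} and heavy mesons
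\cite{Heavy}. For the kaon there is also a two-loop calculation, which expands
in the strange quark mass \cite{piK}. I know of no published result beyond one
loop for a baryon or a heavy meson, although pionic atoms fix $a^-$ of the
nucleon to 1\% \cite{Baru}.

How much of the higher orders can be had without new low-energy constants
(LECs)? The natural candidates are the leading logarithms, that is, the highest
powers of
\begin{equation}
L=\frac{M^2}{16\pi^2F^2}\ln\frac{\mu^2}{M^2}
\end{equation}
at each order. Here $M^2\propto\hat m$ is the lowest-order squared pion mass,
$F$ is the decay constant in the chiral limit, and $\mu$ is the renormalization
scale. I write $\doteq$ for equality of leading logarithms. For $\pi\pi$
scattering they have been computed order by order with computer algebra
\cite{BC}. For a heavy target, more can be done in closed form. I will derive
three results.

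First, for a static target of any spin and isospin, and \emph{to all loop
orders},
\begin{equation}\label{eq:plus}
\boxed{\;\T^+\doteq\frac1{F^2}\Big[(c_2-2c_3)\,M_\pi^2
+(c_2+4c_3-4c_1)\,\hat m\frac{\partial M_\pi^2}{\partial\hat m}\Big]\;}
\end{equation}
with $c_{1,2,3}$ the usual second-order LECs of the target. Second, again to all
orders, the leading logarithms of $\T^-$ are the same for all spinless targets.
Third, for any target,
\begin{equation}\label{eq:minus}
\boxed{\;\T^-\doteq\frac{M_\pi}{2F_\pi^2}
\Big[1+2L+\frac{1+5\kappa}{6}\,L^2+O(L^3)\Big]\;}
\qquad \kappa=\frac43\,g^2J(J+1)~,
\end{equation}
where $g$ is the axial coupling. For the nucleon, $\kappa=g_A^2$.

\section{Static targets and the essence of leading logarithms}

I work in Euclidean space and in the isospin limit. The pion field is a unit
vector $(\sigma,\pi)$ in four dimensions. For isovectors, let
$x\wedge y=xy^T-yx^T$. The covariant building blocks are
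$u_\mu=\partial_\mu\pi+\dots$, the chiral connection
$A_\mu=\frac12\pi\wedge\partial_\mu\pi+\dots$, its covariant derivative
$\nabla_\mu$, and its curvature $\Omega_{\mu\nu}=u_\mu\wedge u_\nu$. The
lowest-order pion action is
\begin{equation}
S_0=F^2\int d^4x\,\Big(\tfrac12u_\mu^2-M^2\sigma\Big)~.
\end{equation}

The target is one multiplet of definite spin, isospin and parity, with spin
operators $J^i$ and isospin operators $I^a$. Its excited states are integrated
out. I identify $x\wedge y$ with the operator $i(x\times y)\cdot I$, which
preserves commutators. A static target propagates along a Wilson line,
\begin{equation}\label{eq:line}
W=P\exp\Big(-\int d\tau\,V\Big)~,\qquad
V=A_0+X^i\!\cdot u_i+V_2+\dots~,\qquad X^{ia}=2g\,J^iI^a~.
\end{equation}
The first two terms are of order $p$ and traceless. By the Wigner--Eckart
theorem they are the most general ones. The second-order term $V_2$ may contain
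many spin and isospin structures, but its normalized trace has only three:
\begin{equation}\label{eq:v}
v\equiv\frac{\operatorname{tr}V_2}{\operatorname{tr}1}
=-4c_1M^2\sigma+c_2\,u_0^2+c_3\,u_\mu^2~.
\end{equation}
For the nucleon these are the standard $c_i$, and the $c_4$ operator is
traceless.

In dimensional regularization, each loop adds two powers of $M$ and at most one
logarithm. The leading logarithms thus form two series. The odd one,
$M^{2n+1}\ln^nM$, contains only lowest-order couplings. The even one,
$M^{2n+2}\ln^nM$, is linear in the second-order couplings. Recoil first enters
at second order. It therefore leaves the odd series unchanged, and adds to the
even one terms proportional to $1/m_t$ that do not contain the $c_i$. ``Static''
means that I omit these terms.

I use the following theorem, proved for general effective theories in
\cite{Buchler} and formulated for heavy baryons in \cite{BV}. Define $S(L)$ and
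$V(L)$ by the one-loop renormalization group flow. That is, $dS/dL$ and $dV/dL$
are the coefficients of $L$ in the one-loop corrections computed with $S(L)$ and
$V(L)$ themselves. Start the flow from $S_0$ and the terms shown in
(\ref{eq:line}). Then the leading logarithms of an on-shell amplitude are given
by the tree graphs of $S(L)$ and $V(L)$, taken to first order in $V_2$. I keep
all operators that the flow generates, including those that vanish by the
equations of motion.

At threshold these tree graphs are simple. A pion at rest cannot be absorbed by
the target, because of parity. Only the two-pion vertex of $V(L)$ remains, and
it is a polynomial in the pion energy and $M^2$. Crossing makes $\T^-$ odd in
the energy, and the isoscalar and isotensor parts even. Hence the odd series is
that of $\T^-$, and $\T^+$ has only the even one.

\section{Lesson 1: The target adds only commutators}

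The one-loop counterterms of the lowest-order static theory were found by Ecker
\cite{Ecker}. What is needed here is their structure for an arbitrary local $V$.
Expand around a smooth background with fluctuation $\xi$, so that
$V\to V+V^{(1)}+V^{(2)}$ with $V^{(k)}$ of order $\xi^k$. Let $\LL{\dots}$
denote the contraction of the two $\xi$'s with the background-field propagator
of $S(L)$, keeping the coefficient of $L$. I claim that
\begin{equation}\label{eq:flow}
\frac{dV}{dL}=\LL{V^{(2)}}
-\frac12\,\LL{\int_0^\infty\! ds\,\big[V^{(1)},\,e^{-s\mathcal D}V^{(1)}\big]}~,
\qquad \mathcal D=\partial_\tau+[V,\;\cdot\;]~.
\end{equation}

To prove this, let $W(\tau)$ be the background Wilson line up to time $\tau$,
and set $\tilde V^{(k)}=W^{-1}V^{(k)}W$. The relative one-loop correction to the
line is the average of
\begin{align}
&-\int d\tau\,\tilde V^{(2)}
+\int_{\tau>\tau'}\tilde V^{(1)}(\tau)\tilde V^{(1)}(\tau')\nonumber\\
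&\qquad=-\int d\tau\,\tilde V^{(2)}
+\frac12\int_{\tau>\tau'}\big[\tilde V^{(1)}(\tau),\tilde V^{(1)}(\tau')\big]
+\frac12\Big(\int d\tau\,\tilde V^{(1)}\Big)^2~.
\end{align}
Singularities at the ends of the line renormalize the target field and cancel in
the scattering amplitude, so I disregard them. With $s=\tau-\tau'$, the first
two terms on the right give (\ref{eq:flow}). It remains to show that the last
term has no ultraviolet pole.

In that term both time integrals are unrestricted, and their weights are smooth.
Decompose the weights into Fourier modes and expand the propagator in the
background. The frequency running through the loop is then fixed, and only the
spatial loop momentum $\mathbf k$ is integrated. At large $\mathbf k$ the
integrand expands into polynomials divided by powers of $\mathbf k^2$. In three
dimensions a pole can only come from a term of degree $-3$. Such a term is odd
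under $\mathbf k\to-\mathbf k$ and integrates to zero. Higher-derivative
vertices in $S$ or $V$ only change the polynomials, so the argument holds at
every stage of the flow. This proves (\ref{eq:flow}).

The separation of commutators from symmetrized products is familiar from the
exponentiation of Wilson lines \cite{Exp}. Here it has two consequences:
\begin{itemize}
\item[(A)] The trace of a commutator vanishes. Therefore $\operatorname{tr}V$
obeys a closed linear equation, $d\operatorname{tr}V/dL=\LL{\operatorname{tr}V^{(2)}}$,
in which the spin, isospin and axial coupling of the target do not appear.
\item[(B)] The right side of (\ref{eq:flow}) is built from linear operations and
commutators. Therefore $V(L)$ stays in the Lie algebra generated by the initial
couplings, and the flow depends on that algebra only through its structure
constants.
\end{itemize}

\section{Lesson 2: The isoscalar scattering length to all orders}

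The isoscalar scattering length vanishes in current algebra. It starts at order
$M_\pi^2$ and acquires its first logarithm at order $M_\pi^4$ \cite{Fettes}. For
the nucleon, strong cancellations make the higher orders particularly relevant
\cite{Meissner}.

By (A), the normalized trace of $V(L)$ is a function $v(L)$ that starts from
(\ref{eq:v}) and obeys $dv/dL=\LL{v^{(2)}}$. Now add $\rho\int d^4x\,v$ to the
pion action, with $\rho$ a constant. To first order in $\rho$, the one-loop
effective action changes by $\rho$ times the integrated contraction of
$v^{(2)}$. So $S(L)+\rho\int v(L)$ is the flow of the purely mesonic theory
$S_0+\rho\int v$. Total derivatives do not matter here, since they have no
forward matrix element.

The amplitude $\T^+$ is minus the tree matrix element of $v(L)$ between pions at
rest. It follows that
\begin{equation}\label{eq:rho}
\T^+\doteq-\frac{\partial M_\pi^2(\rho)}{\partial\rho}\Big|_{\rho=0}~,
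\end{equation}
where $M_\pi(\rho)$ is the rest energy of a pion in the mesonic theory
\begin{align}
S_0+\rho\int v&=\int d^4x\,\Big(\tfrac12F_t^2u_0^2+\tfrac12F_s^2u_i^2-h\sigma\Big)~,\\
F_t^2=F^2+2\rho(c_2+c_3)~,\qquad F_s^2&=F^2+2\rho c_3~,\qquad
h=M^2(F^2+4\rho c_1)~.\nonumber
\end{align}
This action is known from the mean-field treatment of pions in nuclear matter
\cite{TW}. The content of (\ref{eq:rho}) is that its loops give \emph{all}
leading logarithms of $\T^+$, although the target also rescatters pions and
carries a pion cloud.

These loops require no new calculation. Rescale the time, $\tau'=(F_s/F_t)\tau$,
which is an exact operation in dimensional regularization. The action becomes
$S_0$ with
\[
F^2\to F_sF_t~,\qquad M^2\to h/F_s^2~,
\]
and energies are multiplied by $F_s/F_t$. If $M_\pi^2\doteq M^2f(L)$ in the
ordinary theory, then
\begin{equation}\label{eq:scale}
M_\pi^2(\rho)\doteq\frac{h}{F_t^2}\,f(L_\rho)~,\qquad
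L_\rho=L\,\frac{F^2}{M^2}\frac{h}{F_s^3F_t}~.
\end{equation}
The change of the argument of the logarithm is subleading. Define
\begin{equation}
\alpha=2(c_2+c_3-2c_1)~,\qquad\beta=c_2+4c_3-4c_1~.
\end{equation}
To first order in $\rho$, $h/F_t^2=M^2(1-\rho\alpha/F^2)$ and
$L_\rho=L(1-\rho\beta/F^2)$. With $f=\sum_nf_nL^n$, Eq.~(\ref{eq:rho}) gives
\begin{equation}\label{eq:series}
\T^+\doteq\frac{M^2}{F^2}\big[\alpha f+\beta Lf'\big]
=\frac{M^2}{F^2}\sum_{n\ge0}(\alpha+n\beta)\,f_n\,L^n~.
\end{equation}
Since $\hat m\,\partial M_\pi^2/\partial\hat m\doteq M^2(f+Lf')$ and
$\alpha-\beta=c_2-2c_3$, this is Eq.~(\ref{eq:plus}).

The pion mass coefficients are known through six loops \cite{BC,BKL}:
\begin{equation}\label{eq:f}
f=1-\frac L2+\frac{17}8L^2-\frac{103}{24}L^3+\frac{24367}{1152}L^4
-\frac{8821}{144}L^5+\frac{1922964667}{6220800}L^6+\dots
\end{equation}
Thus (\ref{eq:series}) is explicit through order $M^{14}\ln^6M$. Let $x$ be $L$
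with $M,F$ replaced by $M_\pi,F_\pi$. The series for $F_\pi$ in \cite{BKL} gives
$L\doteq x+\frac52x^2+\frac{31}8x^3+\frac1{48}x^4+\dots$, and the first four
loops read
\begin{equation}\label{eq:phys}
\T^+\doteq\frac{M_\pi^2}{F_\pi^2}\Big[
\alpha\Big(1+2x+\frac72x^2+\frac{14}3x^3-\frac5{18}x^4\Big)
+\beta\Big(-\frac x2+\frac74x^2+12x^3+\frac{10835}{144}x^4\Big)+\dots\Big]~.
\end{equation}

The argument can be tested on a different observable. The vacuum matrix element
of $v(L)$ is the shift of the target mass. Write the vacuum energy density as
$-F^2M^2e(L)$. The leading logarithms of the quark condensate \cite{BC} give
$e=1+\frac34L-\frac38L^2+\frac98L^3-\frac{257}{128}L^4+\dots$, and the same
rescaling gives the mass shift $M^2(-4c_1e+\beta Le')$. Its one- to four-loop
coefficients are
\[
\tfrac34\beta-3c_1~,\qquad-\tfrac34\beta+\tfrac32c_1~,\qquad
\tfrac{27}8\beta-\tfrac92c_1~,\qquad-\tfrac{257}{32}\beta+\tfrac{257}{32}c_1~.
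\]
These are exactly the $c_i$-dependent terms that Bijnens and Vladimirov found
for the nucleon mass by evaluating all diagrams \cite{BV}. Their work, in which
the combination $\beta$ already appears at every order computed, is the closest
precursor of this section.

Two extensions are immediate. For a pion of momentum $\mathbf q$, the rescaling
gives the squared energy $M_\pi^2(\rho)+\mathbf q^2F_s^2/F_t^2$, and the direct
and crossed Born graphs cancel in the trace. At fixed $|\mathbf q|/M$, the
leading logarithms of the forward isoscalar amplitude are therefore those of
(\ref{eq:plus}) plus $2c_2\mathbf q^2/F^2$. Also, nothing above was special to
two flavors. Equation~(\ref{eq:plus}) holds for the flavor-averaged scattering
length with any number of degenerate quarks, with $f$ taken from \cite{BKLN}.

\section{Lesson 3: The isovector scattering length}

The one-loop logarithm $2L$ in (\ref{eq:minus}) was found for the nucleon in
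\cite{BKM}, and does not depend on $g_A$. How far does this universality go?

For a spinless target $X^{ia}=0$, and the odd series starts from $V=A_0$ alone.
By (B), it is then linear in the isospin generators, with coefficient functions
that are the same in every representation. Hence \emph{$\T^-$ has the same
leading logarithms for all spinless targets, to all loop orders}. In particular,
no power of $T_t(T_t+1)$ can appear, although single graphs contain such powers.

For a target with spin, the axial coupling enters at two loops. To compute this
order, I iterate the flow twice, in units $F=M=1$.

\paragraph{The first step.}
Take $\xi$ to be the geodesic displacement on the sphere. To second order,
\begin{align}\label{eq:expand}
u_\mu&\to u_\mu+\nabla_\mu\xi+\tfrac12\big[\xi(\xi\cdot u_\mu)-\xi^2u_\mu\big]~,
\nonumber\\
A_\mu&\to A_\mu+\xi\wedge u_\mu+\tfrac12\xi\wedge\nabla_\mu\xi~,\qquad
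\sigma\to\sigma+\xi\cdot\eta-\tfrac12\xi^2\sigma~,
\end{align}
where $\eta=-\pi+\dots$ is the gradient of $\sigma$. The fluctuation operator is
$-\nabla^2+U$, with the symmetric matrix $U=\sigma-u^2+u_\mu u_\mu^T$ and
$u^2\equiv u_\mu^2$. The known one-loop counterterms \cite{GL,Ecker} give, to
first order in $L$ and without using the equations of motion,
\begin{align}
S&=\int d^4x\,\Big[\tfrac12Ku^2+P-\tfrac L6(u^2)^2-\tfrac L3(u_\mu\cdot u_\nu)^2\Big]~,
\quad K=1+2L\sigma~,\quad P=-\sigma-\tfrac34L\sigma^2~,\label{eq:S1}\\
V&=A_0+X^i\!\cdot u_i+L\Big[-u_0\wedge\nabla_0u_0
+\frac{1+5\kappa}6\,\nabla_i\Omega_{i0}+V'\Big]~.\label{eq:V1}
\end{align}

Equation~(\ref{eq:V1}) holds for any target, for the following reason. By
(\ref{eq:flow}), the part of order $g^2$ is $[X^{ia},X^{jb}]$ times a
short-distance coefficient of the propagator of dimension three. Its rotationally
scalar part involves only
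\[
\textstyle\sum_i[X^i\!\cdot x,X^i\!\cdot y]=3\kappa\,x\wedge y
\]
and $\nabla_i\Omega_{i0}$, the only antisymmetric scalar that can be built from
$U$ and $\Omega$ at this dimension. The numerical factor is then fixed by the
nucleon case, where $1+5g_A^2$ is the familiar coefficient of the logarithm in
the isovector Dirac radius \cite{Ecker,Beg}. The remainder $V'$ collects the
terms odd in $g$, the non-scalar terms of order $g^2$, and the terms of order
$g^4$.

\paragraph{The background.}
For the second step it suffices to take a pion wave at rest, $\pi(\tau)$, and to
keep the non-oscillating terms of second order. Then $u_i=0$, $\Omega=0$,
$u_0=\dot\pi$, and $A_0=\frac12\pi\wedge\dot\pi$ is constant on shell. Write the
quadratic action as $\frac12Z\int(\dot\pi^2+M_\pi^2\pi^2)$ and the on-shell line
vertex as $V=CA_0$. Then
\begin{equation}\label{eq:CZ}
\T^-\doteq\frac{M_\pi}{2F^2}\,\frac CZ~.
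\end{equation}
On shell, $-u_0\wedge\nabla_0u_0=2M_\pi^2A_0$. To first order, therefore,
$C=Z=1+2L$ and $M_\pi^2=1-L/2$.

The contractions needed at coinciding points are
\begin{equation}
\LL{\xi^a\xi^b}=\Delta\,\delta^{ab}~,\quad
\LL{\partial_\mu\xi^a\partial_\nu\xi^b}
=-\tfrac14M_\pi^2\Delta\,\delta^{ab}\delta_{\mu\nu}~,\quad
\Delta=-\frac{M_\pi^2}Z=-1+\tfrac52L~.
\end{equation}
Along the line, the propagator of unit mass is
$G(s)=1/(4\pi^2s^2)+\ln s^2/(16\pi^2)+\dots$, and $\int ds/s\to8\pi^2L$. Hence
\begin{equation}\label{eq:J}
\LL{\int_0^\infty\! ds\,e^{\omega s}\,\{G,\;G',\;G''\}}
=\{2\omega,\;\;1-2\omega^2,\;\;\omega(2\omega^2-1)\}~.
\end{equation}

\paragraph{The pion normalization.}
Insert (\ref{eq:expand}) into (\ref{eq:S1}) and contract. With primes denoting
derivatives at $\sigma=1$, one finds
\begin{align}
\frac{dZ}{dL}&=\Delta\big(-2K-\tfrac32K'+5L\big)=2-3L~,\nonumber\\
\frac{d(ZM_\pi^2)}{dL}&=\Delta\big(\tfrac32K'+\tfrac32P'+\tfrac52P''\big)
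=\tfrac32-\tfrac34L~.
\end{align}
The term $5L$ comes from the two quartic operators. Integration gives
$M_\pi^2=1-\frac12L+\frac{17}8L^2$, in agreement with (\ref{eq:f}). It also gives
$Z=1+2L-\frac32L^2$, which equals the known $F_\pi^2/F^2$ to this order
\cite{BKL}.

\paragraph{The line vertex.}
I now list all contributions to $dC/dL$ through order $L$. Since $\Omega=0$, the
background $A_0$ can be gauged away in each loop. Only the antisymmetric
bilinear $\pi\wedge\dot\pi$ contributes to $C$. Contractions between vertices
even and odd in $g$ vanish by parity.

\medskip\noindent
(i) \emph{Rescattering.} Write $u_0=\sum_\omega u_\omega e^{\omega\tau}$ with
$\omega=\pm M_\pi$, and let $\nu$ stand for the time derivative of $\xi$. The
linear vertex from the scalar terms of (\ref{eq:V1}) is
$\phi(\omega,\nu)\,\xi\wedge u_0$, with
\[
\phi=1+L(\nu^2-\omega\nu)+\frac{1+5\kappa}6\,L\,(1-\nu^2)~.
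\]
In the last term I used $\partial_i^2G=(1-\partial_s^2)G$. For an orthonormal
basis $e_c$ one has $\sum_c[e_c\wedge x,e_c\wedge y]=-x\wedge y$. The commutator
in (\ref{eq:flow}) therefore becomes
\[
\frac1{2Z}\sum_\omega u_\omega\wedge u_{-\omega}\,
\LL{\int_0^\infty\! ds\,e^{\omega s}\phi(\omega,\partial_s)^2G(s)}~.
\]
At $\omega^2=1$, Eq.~(\ref{eq:J}) turns $1$, $\nu^2-\omega\nu$ and $1-\nu^2$ into
$2\omega$, $2\omega$ and $\omega$. Moreover,
$\sum_\omega\omega\,u_\omega\wedge u_{-\omega}=2M_\pi^2A_0$. The contribution is
\[
\frac{2M_\pi^2}Z\Big[1+2L+\frac{1+5\kappa}6L\Big]=2-L+\frac{1+5\kappa}3L~.
\]

\noindent
(ii) \emph{Tadpoles of the new vertices.} The quadratic term in the expansion of
$u_0$ in (\ref{eq:expand}) contracts to $u_0$. It can sit in either factor of
$-Lu_0\wedge\nabla_0u_0=2LA_0$, which gives $+4L$. The other terms of that
operator contain $\LL{\xi\dot\xi}=0$, or the antisymmetric part of the
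propagator, which vanishes because $U$ is symmetric. The quadratic fluctuation
of $\nabla_i\Omega_{i0}$ is a total spatial derivative and averages to zero.

\medskip\noindent
(iii) \emph{Tadpole of $A_0$.} The only background term of (\ref{eq:S1}) with an
antisymmetric part is $2L(\xi\cdot\eta)(u_0\cdot\dot\xi)$, which comes from
$L\sigma u^2$. This part acts on $\xi$ as an extra constant connection,
$\delta A=-L\,\eta\wedge u_0=2LA_0$. A constant connection is pure gauge, so
$\LL{\xi\wedge(\nabla_0+\delta A)\xi}=0$. It follows that
$\frac12\LL{\xi\wedge\nabla_0\xi}=-\delta A$, and the contribution is $-2L$.

\medskip\noindent
(iv) \emph{Two axial vertices.} The line carries the connection $(1+2L)A_0$, and
by (iii) so do the fluctuations. One gauge transformation removes both. The
remaining propagator is symmetric in isospin, so its contraction with
$[X^{ia},X^{ib}]$ vanishes.

\medskip\noindent
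(v) \emph{The remainder $V'$.} The terms odd in $g$ have no tadpole, by parity,
but can be contracted with $X^i\!\cdot\partial_i\xi$. Once $\partial_i$ is taken
out, their linear vertex has dimension two. The antisymmetric covariant
bilinears $u_0\wedge\nabla_0u_0$ and $M^2\eta\wedge u_0$ have dimension three, so
no $\pi\wedge\dot\pi$ can appear. The non-scalar terms of order $g^2$ drop out by
isotropy. The terms of order $g^4$ contain two factors of $u_i$, which come from
$\mathcal D$ in (\ref{eq:flow}). Their linear vertex vanishes, and their tadpole
involves only the symmetric propagator. So $V'$ contributes nothing.

\medskip\noindent
(vi) \emph{The moving threshold.} The first-order term of $C$ is $2LM_\pi^2$, and
$dM_\pi^2/dL=-\frac12$. This gives $-L$.

\medskip
Adding up,
\begin{equation}
\frac{dC}{dL}=2+\Big(-1+\frac{1+5\kappa}3+4-2-1\Big)L~,\qquad
C=1+2L+\frac{1+5\kappa}6L^2~.
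\end{equation}
Together with (\ref{eq:CZ}) and $Z=F_\pi^2/F^2$, this proves
Eq.~(\ref{eq:minus}). In terms of physical quantities,
\begin{equation}\label{eq:minusphys}
\T^-\doteq\frac{M_\pi}{2F_\pi^2}\Big[1+2x+\frac{31+5\kappa}6\,x^2+O(x^3)\Big]~.
\end{equation}

\section{Lesson 4: Nucleons, kaons and $D$-mesons}

For the nucleon, the values from pionic atoms quoted in \cite{Meissner} are
\cite{Baru}
\begin{equation}
a^+=(7.6\pm3.1)\cdot10^{-3}/M_\pi~,\qquad a^-=(86.1\pm0.9)\cdot10^{-3}/M_\pi~.
\end{equation}
How large are the new terms on this scale? Take $\mu=0.77$~GeV, so that
$x\simeq0.050$, and $g_A=1.27$. For the LECs I use the rounded values
$(c_1,c_2,c_3)=(-1.1,\,3.6,\,-5.5)$~GeV$^{-1}$ of \cite{RS}, in the counting that
treats recoil as a higher-order effect. In units of $10^{-3}/M_\pi$,
Eqs.~(\ref{eq:phys}) and (\ref{eq:minusphys}) give:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
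\hline
 & 1 loop & 2 loops & 3 loops & 4 loops\\
\hline
$a^+$ & $+9.0$ & $-1.2$ & $-0.4$ & $-0.1$\\
$a^-$ & $+7.9$ & $+1.3$ & & \\
\hline
\end{tabular}
\end{center}
The two-loop term in $a^-$ exceeds the experimental error. The terms beyond one
loop in $a^+$ add up to about a quarter of its value. Equation~(\ref{eq:series})
shows why: the cancellation that makes $\alpha\simeq0.6$~GeV$^{-1}$ small is
absent from $\beta\simeq-14$~GeV$^{-1}$, and $\beta$ enters at every loop order.
These numbers indicate sizes only, since subleading logarithms and higher LECs
contribute at the same chiral orders.

For the kaon, $\kappa=0$. The two-loop term is implicit in the three-flavor
amplitude of \cite{piK}, with which I have not compared it.
Equation~(\ref{eq:minus}) shows that it is not corrected at any order in the
strange quark mass.

For $D$- and $B$-mesons in the heavy quark limit, the static treatment is exact.
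The target is the light cloud, with $J=T_t=1/2$, and $\kappa$ is the square of
the usual $D^*D\pi$ coupling $g$. For the $D_s$, where Weinberg's formula gives
zero, Eq.~(\ref{eq:plus}) contains the complete leading-logarithmic series of the
pion scattering length.

\section{Short summary \& outlook}

The logarithmic divergences that a static target adds to those of the pion
theory are commutators. They drop out of the isoscalar scattering length, whose
leading logarithms then follow, at every loop order, from rescaling the pion
action. The same fact makes the leading logarithms of the Weinberg term
identical for all spinless targets. For targets with spin, the first
non-universal term appears at two loops and depends on the single number
$\kappa$.

These results concern leading logarithms. They are not complete multi-loop
amplitudes, and they do not by themselves give more precise values for the
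scattering lengths. I have not determined the $1/m_t$ logarithms of $a^+$, the
isotensor logarithms for $T_t\ge1$, or the coefficients of $a^-$ beyond two
loops. For lattice QCD, Eq.~(\ref{eq:plus}) offers a convenient form for chiral
extrapolations of $a^+$, as it trades the whole static series for the pion mass
and its quark mass derivative, both of which can be computed on the same
ensembles.

\end{document}
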